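\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Prescribed oscillation exponents and oscillation spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathcal H}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{JA}{Theorem (Jaffard)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We determine which couples $(h,\beta)$ of real functions, with $h$ positive and of Baire class one, are the H\"older and oscillation exponents of a function on $\RR^d$. We also determine the $F_\sigma$ sets on which the two exponents can be prescribed freely. We deduce a characterization of bivariate oscillation spectra, which answers a question of Jaffard, Sa\"es, Ben Nasr, Palacin and Billat.
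\end{abstract}

\maketitle

\section{Introduction}

The \emph{H\"older exponent} of a bounded measurable function $f:\RR^d\to\RR$ at $x$ is
$$h_f(x)=\sup\big\{\alpha>0;\ f(z)-P(z)=O(|z-x|^\alpha)\textrm{ near $x$ for some polynomial }P\big\},$$
with $\sup\varnothing=0$. This number does not distinguish a cusp $|x|^H$ from a chirp $|x|^H\sin(|x|^{-\beta})$. To separate them, A. Arneodo, E. Bacry, S. Jaffard and J.-F. Muzy (\cite{ABJM97,ABJM98}) use the fractional primitives $f^{(-u)}=(\mathrm{Id}-\Delta)^{-u/2}f$. When $h_f(x)$ is finite, the \emph{oscillation exponent} of $f$ at $x$ is
$$\OO_f(x)=\lim_{u\to0^+}\frac{h_{f^{(-u)}}(x)-h_f(x)}{u}-1\ \in[0,+\infty].$$
We call $x$ an \emph{oscillating singularity} if $0<\OO_f(x)<+\infty$. The value $+\infty$ does not occur when $f$ is \emph{uniformly H\"older}, that is, when $f\in C^\veps(\RR^d)$ for some $\veps>0$. The \emph{bivariate oscillation spectrum} of $f$ is the function defined on $\Pi=[0,+\infty)\times[0,+\infty]$ by
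$$D_f(H,\beta)=\dimh\{x\in\RR^d;\ h_f(x)=H\textrm{ and }\OO_f(x)=\beta\},$$
where $\dimh$ is the Hausdorff dimension and $\dimh\varnothing=-\infty$.

Taken alone, H\"older exponents are well understood: they are the lower limits of sequences of nonnegative continuous functions (\cite{Jaf95,And97,DLM98,AJ10}). Large classes of H\"older spectra can also be prescribed (see \cite{Jaf92,BS14} and the survey \cite{Seu20}). Oscillation exponents have been computed for several models (\cite{ABJM97,Jaf00b,Dur08}), but much less is known about the inverse problems. Which couples of functions are of the form $(h_f,\OO_f)$? Which functions are of the form $\OO_f$? Which functions on $\Pi$ are of the form $D_f$? These three questions are asked in the review \cite{JSBPB22}, where the last one is described as completely open.

The closest earlier results concern the chirp exponent, a variant of $\OO_f$ defined by primitives of large order. B. Guiheneuf, S. Jaffard and J. L\'evy V\'ehel found in \cite{GJL98} a first constraint on this exponent. The following theorem was then proved in \cite{Jaf00a}.

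\begin{JA}
On $\RR$, the H\"older and the chirp exponent can be prescribed simultaneously on a set of full Lebesgue measure if both are lower limits of continuous functions. In general, the exceptional set cannot be taken of Hausdorff dimension less than $1$.
\end{JA}

The obstruction discovered by Jaffard is of Diophantine nature. An oscillation at $x$ is produced by large wavelet coefficients located at a distance from $x$ which is much larger than their scale. A point lying much closer to infinitely many of these coefficients is more singular than $x$. The following notion isolates this phenomenon. Let $A\subset X\subset\RR^d$. We say that $A$ is \emph{thin in $X$} if there are open balls $B(z_k,r_k)$, with $r_k\to0$, such that
\begin{itemize}
\item every point of $A$ belongs to infinitely many balls $B(z_k,r_k)$;
\item for any $\kappa>1$, no point of $X$ belongs to infinitely many balls $B(z_k,r_k^\kappa)$.
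\end{itemize}
A set which is thin in itself is simply called \emph{thin}. Thinness is a weak form of porosity, and Lemma \ref{LEMPOR} gives practical tests for it. For H\"older exponents of Baire class one, it turns out to be the only geometric constraint.

\begin{theorem}\label{THMCOUPLE}
Let $X\subset\RR^d$ be an $F_\sigma$ set, let $h:X\to(0,+\infty)$ be of Baire class one and let $\beta:X\to[0,+\infty)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Some bounded function $f$ satisfies $h_f=h$ and $\OO_f=\beta$ at every point of $X$.
\item Some bounded continuous function does so.
\item For any $c>0$, $\{\beta>c\}$ is an $F_\sigma$ set which is thin in $X$.
\end{enumerate}
\end{theorem}

The main case is $X=\RR^d$, where there is no exceptional point. Observe that (iii) does not involve $h$. On the line, any $h$ as above can be combined with Thomae's function ($\beta(p/q)=1/q$ and $\beta=0$ off $\mathbb Q$), or with the indicator functions of some closed sets of positive measure. It can never be combined with $\mathbf 1_{\mathbb Q}$, because a set which is thin in $\RR^d$ is nowhere dense, by Baire's theorem.

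\smallskip

In general, a H\"older exponent is only of Baire class two. We shall see that every couple $(h,\beta)=(h_f,\OO_f)$ satisfies the two following conditions.
\begin{itemize}
\item[\bf(B1)] For any $c\geq0$, $\{h>c\}$ is an $F_\sigma$ set.
\item[\bf(B2)] For any $c\geq0$, $\{\beta>c\}$ is a countable union of sets $F\cap\{h<q\}$, with $F$ closed and $q\in\RR$.
\end{itemize}
The first one is classical. The next theorem identifies the sets on which there is no further restriction.

\begin{theorem}\label{THMFREE}
Let $X\subset\RR^d$ be an $F_\sigma$ set. If $X$ is thin, a map $(h,\beta):X\to\Pi$ is the restriction of $(h_f,\OO_f)$ for some bounded $f$ if and only if it satisfies {\bf(B1)} and {\bf(B2)}, and $f$ can then be chosen continuous. If $X$ is not thin, even the constant couple $(1,1)$ cannot be prescribed on $X$.
\end{theorem}

Every measure is carried by a thin set. This allows us to extend the positive part of Jaffard's theorem to all measurable data, all measures and all dimensions.

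\begin{corollary}\label{CORAE}
Let $\mu$ be a $\sigma$-finite Borel measure on $\RR^d$ and let $h,\beta:\RR^d\to[0,+\infty)$ be $\mu$-measurable. There is a bounded continuous function $f$ such that, for $\mu$-almost every $x$,
$$h_{f^{(-u)}}(x)=h(x)+u\big(1+\beta(x)\big)\quad\textrm{for any }u\geq0.$$
\end{corollary}

Next, we consider the oscillation exponent alone. Given $\kappa>1$, a set $E$ is \emph{$\kappa$-porous at $x$} if there are points $z\neq x$, arbitrarily close to $x$, with $\dist(z,E)\geq|z-x|^\kappa$. We call a set \emph{$\sigma$-power porous} if it is a countable union of sets $E_n$, where $E_n$ is $\kappa_n$-porous at each of its points for some $\kappa_n>1$. Porosity of this kind comes from the theory of cluster sets, see \cite{Zaj76}.

\begin{theorem}\label{THMALONE}
\begin{enumerate}[(a)]
\item The oscillating singularities of a bounded function form a $\sigma$-power porous set. Conversely, for any $\sigma$-power porous set $E$, some uniformly H\"older function has an oscillating singularity at every point of $E$.
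\item Let $\beta:\RR^d\to[0,+\infty]$ vanish outside a thin $F_\sigma$ set. There is a bounded continuous function $f$ with $h_f<+\infty$ and $\OO_f=\beta$ everywhere if and only if all the sets $\{\beta>c\}$ are $G_{\delta\sigma}$. If $\beta$ is bounded, $f$ can be chosen uniformly H\"older.
\end{enumerate}
\end{theorem}

In particular, unlike $h_f$, the function $\OO_f$ need not be a lower limit of continuous functions.

\medskip

Finally, we give a full answer to the third question. A function $f$ is \emph{homogeneous} if $D_f$ does not change when the level sets are intersected with any nonempty open set. For $D:\Pi\to\{-\infty\}\cup[0,d]$, not identically $-\infty$, we set
$$\sigma(D)=\inf\left\{\frac H{1+\beta};\ D(H,\beta)\geq0\right\}.$$
Recall that a subset of $\Pi$ is \emph{analytic} if it is empty or a continuous image of $\NN^\NN$. All Borel sets are analytic.

\begin{theorem}\label{THMSPECTRUM}
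Let $D:\Pi\to\{-\infty\}\cup[0,d]$, not identically $-\infty$.
\begin{enumerate}[(a)]
\item $D$ is the oscillation spectrum of a bounded function if and only if $\{D\geq t\}$ is analytic for any $t\in[0,d]$. The function can then be chosen continuous.
\item $D$ is the oscillation spectrum of a homogeneous bounded continuous function if and only if these sets are analytic and $D(\sigma(D),0)\geq0$.
\end{enumerate}
In both cases, the function can be chosen uniformly H\"older if and only if $\sigma(D)>0$. If $D(H,0)=d$ for some $H$, or if $D(H,0)\geq0$ for uncountably many $H$, one can also require that $h_f$ is finite everywhere.
\end{theorem}

Two points are not settled here. When $h$ is not of Baire class one and $X$ is not thin, our necessary conditions and our sufficient condition (Proposition \ref{PROPMAIN}) do not match, so the first two questions remain open in full generality. Moreover, the condition in the last sentence of Theorem \ref{THMSPECTRUM} is only shown to be sufficient.

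Section 2 translates the two exponents in terms of wavelet coefficients, and Section 3 deals with thin sets. The main construction is carried out in Section 4, together with the proofs of the results on exponents. Spectra are treated in Section 5.

\section{Preliminaries}

\subsection{Wavelet coefficients}
We use the Meyer wavelets $\psi^{(i)}$, $1\leq i<2^d$ (see \cite{Mey92}). They are real Schwartz functions whose Fourier transforms have compact support in $\RR^d\setminus\{0\}$. For $\la=(i,j,k)$, with $j\geq0$ and $k\in\ZZ^d$, we write
$$\psi_\la=\psi^{(i)}(2^j\cdot-k),\quad a_\la=2^{-j},\quad x_\la=2^{-j}k,\quad r_\la(x)=\max(a_\la,|x-x_\la|).$$
The coefficients $c_\la=2^{jd}\int f\psi_\la$ of a bounded function are bounded. The distribution $f-\sum_\la c_\la\psi_\la$ is a smooth function, bounded together with its derivatives. When $r_\la(x)<1$, we set
$$H_\la(x)=\frac{\log|c_\la|}{\log r_\la(x)},\qquad\delta_\la(x)=\frac{\log a_\la}{\log r_\la(x)}.$$
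Let $\Gamma(x)$ be the set of limit values of $(H_\la(x),\delta_\la(x))$ as $r_\la(x)\to0$. It is a nonempty compact subset of $Q=[0,+\infty]\times[1,+\infty]$. On $Q$, we denote by $\leq$ the coordinatewise order and by $\preceq$ the lexicographic order. Let $(H^*(x),\delta^*(x))$ be the least element of $\Gamma(x)$ for $\preceq$.

For uniformly H\"older functions, the following lemma is essentially contained in \cite{Jaf91,ABJM98}. We include the proof since we do not make this assumption.

\begin{lemma}\label{LEMWAVE}
Let $f$ be bounded and let $x\in\RR^d$.
\begin{enumerate}[(a)]
\item We have $h_f(x)\leq H^*(x)$. Equality holds if $f$ is continuous and $|c_\la|\leq C2^{-\sqrt j}$ for all $x_\la$ in a neighbourhood of $x$.
\item For $u>0$, $h_{f^{(-u)}}(x)=\min\{H+u\delta;\ (H,\delta)\in\Gamma(x)\}$.
\item If $h_f(x)<H^*(x)$, then $\OO_f(x)=+\infty$. If $h_f(x)=H^*(x)<+\infty$, then $1+\OO_f(x)=\delta^*(x)$.
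\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\theta_\la)$ be a bounded family in the Schwartz class, with all moments equal to zero. We use two estimates.

First, let $g$ be bounded and let $0<\alpha<h_g(x)$. Then $|g(z)-P(z)|\leq C|z-x|^\alpha$ on $\RR^d$ for some polynomial $P$, so that
$$\Big|2^{jd}\int g(z)\theta_\la(2^jz-k)dz\Big|\leq Cr_\la(x)^\alpha.$$

Second, let $\alpha>0$ be noninteger and let $(b_\la)$ be a bounded family such that $|b_\la|\leq Cr_\la(x)^\alpha$ for all $\la$, and $|b_\la|\leq C2^{-\sqrt j}$ for $x_\la$ close to $x$. We claim that $g=\sum_\la b_\la\theta_\la(2^j\cdot-k)$ satisfies $h_g(x)\geq\alpha$. Let $g_j$ be the sum of the terms of generation $j$. Then $|g_j|\leq C2^{-\sqrt j}$ near $x$, and
$$|\partial^\gamma g_j(z)|\leq C_\gamma2^{j|\gamma|}(2^{-j}+|z-x|)^\alpha.$$
Let $P_j$ be the Taylor polynomial of $g_j$ at $x$ of degree $N=\lfloor\alpha\rfloor$. The series $\sum_jP_j$ converges. If $2^{-J-1}\leq|z-x|\leq2^{-J}$ with $J$ large, then
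\begin{align*}
\sum_{j\leq J}|g_j(z)-P_j(z)|&\leq C2^{-J(N+1)}\sum_{j\leq J}2^{j(N+1-\alpha)}\leq C2^{-J\alpha},\\
\sum_{j>J}\big(|g_j(z)|+|P_j(z)|\big)&\leq CJ^32^{-J\alpha}+C\sum_{j>J^3}2^{-\sqrt j}\leq CJ^32^{-J\alpha}.
\end{align*}
This proves the claim.

Taking $\theta_\la=\psi^{(i)}$ in both estimates gives (a). For (b), define $\theta_\la^\pm$ by $\widehat{\theta_\la^\pm}(\xi)=(4^{-j}+|\xi|^2)^{\pm u/2}\widehat{\psi^{(i)}}(\xi)$. These two families are bounded in the Schwartz class and have vanishing moments. The function $f^{(-u)}$ is bounded and continuous. Up to a smooth function, it equals $\sum_\la a_\la^uc_\la\theta^-_\la(2^j\cdot-k)$, and
$$a_\la^uc_\la=2^{jd}\int f^{(-u)}(z)\theta^+_\la(2^jz-k)dz.$$
Hence $h_{f^{(-u)}}(x)$ is the lower limit of $H_\la(x)+u\delta_\la(x)$ as $r_\la(x)\to0$, which is (b).

By (b), $H^*(x)\leq h_{f^{(-u)}}(x)\leq H^*(x)+u\delta^*(x)$. The left inequality gives the first part of (c). Suppose that $H^*(x)$ is finite and let $s<\delta^*(x)$. The compact set $\Gamma(x)\cap\{\delta\leq s\}$ is contained in $\{H\geq H^*(x)+\eta\}$ for some $\eta>0$. Thus $h_{f^{(-u)}}(x)\geq H^*(x)+\min(\eta,us)$, and the second part follows.
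\end{proof}

\subsection{Operations on coefficients}
A family $c=(c_\la)$ will be called \emph{tame} if $0\leq c_\la\leq2^{-\sqrt j}$ for all $\la$. It is then the family of coefficients of the bounded continuous function $f_c=\sum_\la c_\la\psi_\la$. We set $e_c(x)=(H^*(x),\delta^*(x))$ if $H^*(x)$ is finite, and $e_c(x)=\infty$ otherwise. The symbol $\infty$ is larger than every couple. By Lemma \ref{LEMWAVE},
\begin{equation}\label{EQE}
e_c(x)=\big(h_{f_c}(x),1+\OO_{f_c}(x)\big)\textrm{ if }h_{f_c}(x)<+\infty,\qquad e_c(x)=\infty\textrm{ otherwise.}
\end{equation}
For $\sigma\geq0$, let $T_\sigma c$ be the family $\min(c_\la,a_\la^\sigma)$. Thus $T_0c=c$. If $\sigma>0$, any family bounded by $a_\la^\sigma$ defines a uniformly H\"older function.

\begin{lemma}\label{LEMOP}
Let $c$ and $c'$ be tame.
\begin{enumerate}[(a)]
\item $e_{\max(c,c')}=\min(e_c,e_{c'})$, the minimum being taken for $\preceq$.
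\item $e_{T_\sigma c}\succeq(\sigma,1)$ everywhere. Moreover, $e_{T_\sigma c}(x)=e_c(x)$ if $e_c(x)=\infty$, or if $e_c(x)=(H,\delta)$ with $H/\delta\geq\sigma$.
\item Let $K$ be a compact subset of an open ball $B$ and let $n\geq1$. There is a tame family $\tilde c$, vanishing for $j<n$, such that $e_{\tilde c}=e_c$ on $K$, $e_{\tilde c}=\infty$ outside $K$, and $\tilde c_\la\leq r_\la(y)^n$ for any $\la$ and any $y\notin B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A limit value for $\max(c,c')$ is a limit value for $c$ or for $c'$. Conversely, a limit value for $c$ or for $c'$ dominates a limit value for $\max(c,c')$. This gives (a). For $\sigma>0$, the operation $T_\sigma$ replaces $\Gamma(x)$ by its image under $(H,\delta)\mapsto(\max(H,\sigma\delta),\delta)$, which gives (b).

For (c), let $\rho=\frac12\dist(K,\RR^d\setminus B)$ and choose $j_0\geq n$ with $1/j_0\leq\rho$ and $2^{-\sqrt{j_0}}\leq\rho^n$. We keep $c_\la$ if $j\geq j_0$ and $\dist(x_\la,K)\leq1/j$, and we replace it by $0$ otherwise. If $x\in K$ and if a coefficient with $j\geq j_0$ has been removed, then $r_\la(x)>1/j$ while $c_\la\leq2^{-\sqrt j}$. Such coefficients only produce limit values with $H=+\infty$. The other properties are immediate.
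\end{proof}

\subsection{Borel classes}
For $q,c>0$ and $N\geq1$, let $F(q,c,N)$ be the set of points $x$ for which no $\la$ satisfies simultaneously
$$r_\la(x)<1/N,\qquad H_\la(x)<q,\qquad\delta_\la(x)<1+c.$$
This is a closed set.

\begin{lemma}\label{LEMBOREL}
For any bounded $f$, the couple $(h_f,\OO_f)$ satisfies {\bf(B1)} and {\bf(B2)}. More precisely, for $c\geq0$,
\begin{equation}\label{EQB2}
\{\OO_f>c\}=\bigcup F(q,c',N)\cap\{h_f<q\},
\end{equation}
where $q>0$ and $c'>c$ run over the rational numbers and $N$ over the positive integers.
\end{lemma}

\begin{proof}
Consider the set of points $x$ for which some polynomial $P$ of degree less than $\alpha$, with coefficients bounded by $N$, satisfies $|f(z)-P(z-x)|\leq N|z-x|^\alpha$ whenever $|z-x|<1/N$. It is closed, since these polynomials form a compact set. The union of these sets over $N$ and over the rational numbers $\alpha>c$ is $\{h_f>c\}$. Hence {\bf(B1)} holds.

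Let $x\in F(q,c',N)$ with $h_f(x)<q$. Either $h_f(x)<H^*(x)$, or $H^*(x)<q$ and then $\delta^*(x)\geq1+c'$. In both cases, $\OO_f(x)>c$. Conversely, let $\OO_f(x)>c$ and let $c'$ be a rational number in $(c,\OO_f(x))$. By Lemma \ref{LEMWAVE}, $\Gamma(x)$ does not meet $[0,h_f(x)]\times[1,1+c']$. By compactness, it does not meet $[0,q]\times[1,1+c']$ for some rational $q>h_f(x)$. Then $x\in F(q,c',N)$ for $N$ large.
\end{proof}

\section{Thin sets}

\subsection{Thinness and porosity}
Thinness lies between two porosity conditions which differ only by the order of the quantifiers.

\begin{lemma}\label{LEMPOR}
Let $A\subset X$, where $A$ is an $F_\sigma$ set. Call a countable covering of $X$ by closed sets $K_i$ \emph{$\kappa$-good} if each $K_i$ is $\kappa$-porous at every point of $A\cap K_i$.
\begin{enumerate}[(a)]
\item If some covering is $\kappa$-good for all $\kappa>1$, then $A$ is thin in $X$.
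\item If $A$ is thin in $X$, then for all $\kappa>1$ some covering is $\kappa$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in X$, let $i(x)$ be the first index with $x\in K_{i(x)}$, and let $L(x)=\bigcup_{i\leq i(x)}K_i$. This set coincides with $K_{i(x)}$ near $x$. Write $A$ as an increasing union of compact sets $C_n$. For $x\in C_n$, choose $z$ such that $r=|z-x|\in(0,1/n)$ and $\dist(z,L(x))\geq r^{1+1/n}$. Finitely many of the balls $B(z,2r)$ cover $C_n$. We collect them for all $n$. Their radii go to zero and they cover each point of $A$ infinitely often.

Let $y\in X$ and $\kappa>1$. Any $x\in X$ close enough to $y$ satisfies $i(x)\geq i(y)$, hence $y\in L(x)$. Therefore, if $n$ is large and $y\in B(z,2r)$, then $|y-z|\geq r^{1+1/n}\geq(2r)^\kappa$.

(b) The closed sets $K_i=\RR^d\setminus\bigcup_{k\geq i}B(z_k,r_k^\kappa)$ cover $X$. If $x\in K_i\cap B(z_k,r_k)$ with $k\geq i$, then $z_k\neq x$ and $\dist(z_k,K_i)\geq|z_k-x|^\kappa$.
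\end{proof}

In particular, suppose that a closed set is $\kappa$-porous at each of its points for all $\kappa>1$. Then it is thin in $\RR^d$. Any countable union of such sets is thin.

\begin{lemma}\label{LEMFULL}
Every $\sigma$-finite Borel measure $\mu$ on $\RR^d$ is carried by a thin $F_\sigma$ set.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a probability measure. For $j\geq1$, the $j^2$ open sets
$$\big\{x\in\RR^d;\ 2^jx_1\in\ZZ+(s/j^2,(s+1)/j^2)\big\},\qquad0\leq s<j^2,$$
are disjoint. One of them, say $W_j$, has measure at most $j^{-2}$. By the Borel--Cantelli lemma, $\mu$ is carried by the union of the closed sets $K_i=\RR^d\setminus\bigcup_{j\geq i}W_j$. For $j\geq i$, every point lies within distance $2^{-j}$ of a point $z$ with $\dist(z,K_i)\geq2^{-j-1}j^{-2}$. Hence Lemma \ref{LEMPOR} applies.
\end{proof}

\subsection{Thin sets with prescribed level sets}

\begin{lemma}\label{LEMCANTOR}
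Let $t\in[0,d)$, let $S\subset\Pi$ be a nonempty analytic set and let $B$ be an open ball. There exist a thin nowhere dense compact set $K\subset B$ and a map $(h,\beta):K\to S$ satisfying {\bf(B1)} and {\bf(B2)}, such that the preimage of each point of $S$ has Hausdorff dimension $t$.
\end{lemma}

\begin{proof}
For a set $I$ of positive integers with density $t/d$, let
$$K(I)=\Big\{\sum_{j\in I}\epsilon_j2^{-j};\ \epsilon_j\in\{0,1\}^d\Big\}.$$
The set $K(I)$ is covered by $2^{(t+o(1))j}$ dyadic cubes of generation $j$, and its natural measure gives them equal masses. Hence $\dimh K(I)=t$. Since the complement of $I$ is infinite, the digits $\epsilon_j$ are uniquely determined and are continuous on $K(I)$. For $j\notin I$, every point lies within distance $2^{1-j}$ of a point $z$ with $\dist(z,K(I))\geq2^{-j-1}$. Thus $K(I)$ is thin and nowhere dense.

We take $I$ infinite and we fix an infinite set $J\subset I$ of density zero. Reading the first coordinates of the digits $\epsilon_j$, $j\in J$, defines a continuous map $\pi:K(I)\to\{0,1\}^\NN$. Each fibre of $\pi$ contains a translate of $K(I\setminus J)$, so it has dimension $t$.

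For $\omega\in\{0,1\}^\NN$, let $\nu(\omega)\in\NN^\NN$ list the lengths of the (possibly empty) blocks of zeros which precede the successive ones of $\omega$. If this list is finite, we complete it by zeros. The map $\nu$ is onto. It is the pointwise limit of the continuous maps $\omega\mapsto\nu(\omega_0\dots\omega_k00\dots)$. Let $\varphi$ be a continuous map from $\NN^\NN$ onto $S$ and set $(h,\beta)=\varphi\circ\nu\circ\pi$. Under this map, preimages of open sets are $F_\sigma$, which implies {\bf(B1)} and {\bf(B2)}. The preimage of a point of $S$ contains a fibre of $\pi$, so it has dimension $t$. It remains to send $K(I)$ into $B$ by a similarity.
\end{proof}

\section{Prescribed exponents}

\subsection{The construction}
All the functions that we need, except one, are provided by the following statement.

\begin{proposition}\label{PROPMAIN}
Let $X$ be an $F_\sigma$ set and let $h,\beta:X\to[0,+\infty]$ satisfy {\bf(B1)} and {\bf(B2)}. Assume that, for any $m\geq1$, $\{\beta>1/m\}$ is contained in an $F_\sigma$ set $A_m\subset X$ which is thin in $X$. Then there is a tame family $c$ such that, for any $x\in X$,
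$$e_c(x)=\big(h(x),1+\beta(x)\big)\textrm{ if }h(x)<+\infty,\qquad e_c(x)=\infty\textrm{ otherwise.}$$
\end{proposition}

\begin{proof}
We write $\Phi=(h,1+\beta)$. We first express {\bf(B1)} and {\bf(B2)} as a list of prohibitions. For each rational $q>0$, write $\{h>q\}$ as a countable union of closed sets $F$, and associate to each of them the region $R=\{H<q\}\subset Q$. For each rational $s>1$, write $\{1+\beta>s\}$ as a countable union of sets $F\cap\{h<q\}$, and associate to each of these sets $F$ the region $R=\{H<q,\ \delta<s\}$. We arrange all these couples in a sequence $(F_i,R_i)_{i\geq1}$. Inserting couples $(\varnothing,\varnothing)$ if necessary, we may assume that $s\leq i$ whenever $R_i$ is of the second kind. Each $R_i$ is open in $Q$ and is a lower set for $\leq$. For any $x\in X$, we have:
\begin{itemize}
\item[\bf(A)] if $x\in F_i$, then $\Phi(x)\notin R_i$;
\item[\bf(B)] if $p\in Q$ has a finite first coordinate and $p\prec\Phi(x)$, then $p\in R_i$ for some $i$ with $x\in F_i$.
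\end{itemize}

For $m\geq1$, let $\mathcal B_m$ be a sequence of balls showing that $A_m$ is thin in $X$. Let $A_0=\RR^d$ and let $\mathcal B_0$ be the collection of all open balls. We write each $A_m$ as an increasing union of compact sets $C_{m,n}$. Finally, we set $m(1)=0$ and $m(\delta)=\lceil2/(\delta-1)\rceil$ for $\delta>1$.

\smallskip

\emph{Choice of the coefficients.} For $n\geq1$, consider the finite grid
$$P_n=\Big\{(H,\delta)\in\tfrac1n\ZZ^2;\ \tfrac1n\leq H\leq n,\ 1\leq\delta\leq n\Big\}.$$
For $p=(H,\delta)\in P_n$, let $Z_{n,p}$ be the union of the sets $F_i$ with $i\leq n$ and $p\in R_i$. Let $\rho_{n,p}(x)=\min(1,\dist(x,Z_{n,p}))$. For $l\geq0$, the set
$$S_{n,p,l}=\big\{x\in C_{m(\delta),n};\ 2^{-l-1}\leq\rho_{n,p}(x)\leq2^{-l}\big\}$$
is compact. We select finitely many balls of $\mathcal B_{m(\delta)}$ which cover it, each of which meets it and has radius at most $2^{-(n+l)^3}$.

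Let $B(z,r)$ be one of these balls and write $r=2^{-t}$. We attach to it an index $\la$ of generation $j=\lfloor\delta t\rfloor$ such that $|x_\la-z|\leq\sqrt d\,a_\la$, together with the amplitude $r^H$. Thus
$$r^\delta\leq a_\la<2r^\delta.$$
Since $t\geq n^3$, we have $Ht\geq t/n\geq\sqrt{nt}\geq\sqrt j$, that is, $r^H\leq2^{-\sqrt j}$. Since $j\geq(n+l)^3$, each $\la$ receives only finitely many amplitudes. Let $c_\la$ be the largest one, and let $c_\la=0$ if there is none. The family $c$ is tame.

\smallskip

\emph{Lower bound.} Let $y\in X$ and let $v\in\Gamma(y)$ have a finite first coordinate. We show that $v\succeq\Phi(y)$. Take a sequence of indices $\la$ such that $r_\la(y)\to0$, $(H_\la(y),\delta_\la(y))\to v$ and $H_\la(y)\leq M$ for some $M\geq1$. Each $c_\la$ is an amplitude $r^H$, coming from some data $n$, $p=(H,\delta)$, $l$ and $B(z,r)$. Only finitely many balls are selected for given $n$ and $l$. Hence $n+l\to+\infty$ and $r\to0$.

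The bound on $H_\la(y)$ gives $r_\la(y)\leq r^{1/(nM)}$. If $x\in B(z,r)\cap S_{n,p,l}$, we obtain
$$|x-y|\leq r+(1+\sqrt d)\,r_\la(y)\leq(2+\sqrt d)\,2^{-(n+l)^2/M}.$$
This is eventually less than $2^{-l-2}$, and then
$$2^{-l-2}\leq\rho_{n,p}(y)\leq2^{-l+1}.$$
These inequalities have two consequences. First, $y\notin Z_{n,p}$. Second, $l$ is bounded on any subsequence along which $(n,p)$ is constant, so that $n\to+\infty$. After extraction, we may assume that $p$ converges to some $p_\infty=(H_\infty,\delta_\infty)\in Q$. If $y\in F_i$, then eventually $p\notin R_i$. As $R_i$ is open, we get
\begin{equation}\label{EQOUT}
p_\infty\notin R_i\quad\textrm{whenever }y\in F_i.
\end{equation}

Let $\tau=\log r/\log r_\la(y)$. We claim that $\liminf\tau\geq1$. If $\delta_\infty=1$, this follows from $r_\la(y)\geq a_\la\geq r^\delta$. If $\delta_\infty>1$, then $m(\delta)$ eventually stays in a finite set of positive integers. By thinness, for any $\kappa>1$, we eventually have
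$$r^\kappa\leq|y-z|\leq(1+\sqrt d)\,r_\la(y),$$
and the claim follows again. Now $H_\la(y)=H\tau$ and $\delta_\la(y)=(j/t)\tau$, with $|j/t-\delta|\leq1/t\to0$. Hence $v\geq p_\infty$. In particular $H_\infty$ is finite, so (\ref{EQOUT}) and {\bf(B)} yield $v\succeq p_\infty\succeq\Phi(y)$. When $h(y)=+\infty$, this shows that no such $v$ exists, that is, $e_c(y)=\infty$.

\smallskip

\emph{Upper bound.} Let $x\in X$ with $h(x)<+\infty$. For large $n$, we define $p_n=(H_n,\delta_n)\in P_n$ by rounding up the coordinates of $\Phi(x)$ to the grid, with $\delta_n=n$ if $\beta(x)=+\infty$. Then $p_n\to\Phi(x)$.

We have $x\notin Z_{n,p_n}$. If $\beta(x)$ is finite, this follows from {\bf(A)} and $p_n\geq\Phi(x)$. If $\beta(x)=+\infty$, it follows from {\bf(A)} for the regions of the first kind, and from $s\leq i\leq n$ for those of the second kind.

We also have $x\in C_{m(\delta_n),n}$ for large $n$. This is clear if $\beta(x)=0$, since then $\delta_n=1$. If $\beta(x)>0$, the integers $m(\delta_n)$ are bounded, and eventually $1/m(\delta_n)\leq(\delta_n-1)/2<\beta(x)$.

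Consequently, $x$ belongs to some $S_{n,p_n,l}$, hence to a ball $B(z,r)$ selected for this set. The index $\la$ attached to this ball satisfies
$$r_\la(x)\leq(1+2\sqrt d)\,r,\qquad c_\la\geq r^{H_n},\qquad a_\la\geq r^{\delta_n}.$$
Letting $n\to+\infty$, we find $v\in\Gamma(x)$ with $v\leq\Phi(x)$. Together with the lower bound, this gives $e_c(x)=\Phi(x)$.
\end{proof}

\begin{remark}\label{REMCHIRP}
Suppose that $h$ and $\beta$ are finite and that all the sets $\{\beta>c\}$ are $F_\sigma$. In the list of prohibitions, we may write $\{1+\beta>s\}$ as a union of closed sets and use each of them with every integer $q\geq1$. Then (\ref{EQOUT}) gives $p_\infty\geq\Phi(y)$ coordinatewise. By Lemma \ref{LEMWAVE}, $f=f_c$ satisfies $h_{f^{(-u)}}=h+u(1+\beta)$ on $X$ for any $u\geq0$.
\end{remark}

\begin{remark}\label{REMCUSP}
We may take $X=\RR^d$, $\beta=0$ and $A_m=\varnothing$. Thus, if $g:\RR^d\to[0,+\infty]$ satisfies {\bf(B1)}, there is a tame family $b(g)$ such that $e_{b(g)}=(g,1)$ where $g$ is finite, and $e_{b(g)}=\infty$ elsewhere.
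\end{remark}

\subsection{Couples of exponents}

\begin{proof}[Proof of Theorem \ref{THMCOUPLE}]
Since $h$ is of Baire class one on an $F_\sigma$ set, the sets $\{h>q\}$ and $\{h<q\}$ are $F_\sigma$. Hence {\bf(B1)} holds, and {\bf(B2)} just means that the sets $\{\beta>c\}$ are $F_\sigma$. Thus (iii) implies (ii), by Proposition \ref{PROPMAIN} with $A_m=\{\beta>1/m\}$ and by (\ref{EQE}). Clearly, (ii) implies (i).

Assume (i) and fix $c>0$. By Lemma \ref{LEMBOREL}, $A=\{\beta>c\}$ is an increasing union of compact sets $C_n$. Let $(L_i)$ be a sequence of closed sets such that, for any rational $q$, $\{h<q\}$ is the union of some of the $L_i$. Let $x\in C_n$. Since $\beta(x)$ is finite, Lemma \ref{LEMWAVE} shows that $(h(x),1+\beta(x))\in\Gamma(x)$. We can therefore choose $\la$ such that $r=r_\la(x)$ satisfies
$$r<\frac1{2n},\qquad a_\la<r^{1+c},\qquad|c_\la|>r^{h(x)+1/n},$$
and $3r<\dist(x,L_i)$ for every $i\leq n$ with $x\notin L_i$. Finitely many of the balls $B(x_\la,2r)$ cover $C_n$, and we collect them for all $n$. Their radii go to zero and they cover each point of $A$ infinitely often.

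Suppose that, for some $\kappa>1$, a point $y\in X$ belongs to infinitely many of the balls $B(x_\la,(2r)^\kappa)$. We may assume that $\kappa\leq1+c$. Since $h(y)>0$, there are a rational number $q<\kappa h(y)$ and an index $i$ such that $y\in L_i\subset\{h<q\}$. Consider one of these balls, chosen at a step $n\geq i$ for a point $x$. Since $|x-y|<3r$, we have $x\in L_i$, so that $|c_\la|>r^{q+1/n}$. On the other hand, $r_\la(y)\leq(2r)^\kappa$. Letting $n\to+\infty$, we get
$$h_f(y)\leq H^*(y)\leq q/\kappa<h(y),$$
a contradiction. Hence $A$ is thin in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMFREE}]
Conditions {\bf(B1)} and {\bf(B2)} are necessary by Lemma \ref{LEMBOREL}. If $X$ is thin, they are sufficient by Proposition \ref{PROPMAIN} with $A_m=X$. The last assertion follows from Theorem \ref{THMCOUPLE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CORAE}]
We may assume that $\mu$ is finite. By Lemma \ref{LEMFULL} and Lusin's theorem, $\mu$ is carried by a thin set $X$ which is a countable union of compact sets, on each of which $h$ and $\beta$ are continuous. The sets $X\cap\{h>c\}$ and $X\cap\{\beta>c\}$ are $F_\sigma$. We conclude by Proposition \ref{PROPMAIN} and Remark \ref{REMCHIRP}.
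\end{proof}

\subsection{The oscillation exponent alone}

\begin{proof}[Proof of Theorem \ref{THMALONE}]
(a) By (\ref{EQB2}), the set of oscillating singularities of $f$ is a countable union of sets
$$E=F(q,c,N)\cap\{h_f<q\}\cap\{1+\OO_f<\kappa\},$$
where $c>0$ and $\kappa\geq2$ is an integer. Let $x\in E$. Then $H^*(x)<q$ and $1<\delta^*(x)<\kappa$. Hence there are indices $\la$, with $r_\la(x)$ arbitrarily small, such that
$$r_\la(x)=|x-x_\la|,\qquad a_\la>|x-x_\la|^\kappa,\qquad|c_\la|>r_\la(x)^q\geq a_\la^q.$$
Any $y\in B(x_\la,a_\la)$ satisfies $\delta_\la(y)=1$ and $H_\la(y)<q$. This ball therefore misses $F(q,c,N)$ as soon as $a_\la<1/N$, so $E$ is $\kappa$-porous at $x$.

Conversely, let $E=\bigcup_{n\geq1}E_n$, where $E_n$ is $\kappa_n$-porous at each of its points. We set
$$c^n_\la=a_\la^n\ \textrm{ if }\ a_\la^{1/2}\leq\dist(x_\la,E_n)\leq a_\la^{1/4},\qquad c_\la^n=0\ \textrm{ otherwise},$$
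and $c=\max_nc^n$. This family is tame and $f_c$ is uniformly H\"older. Since $c^n_\la\leq r_\la(x)^n$, any $(H,\delta)\in\Gamma(x)$ with $H<+\infty$ is a limit value for a single family $c^n$. This forces $x\in\overline{E_n}$, and then $\delta\geq2$. Hence $\OO_{f_c}\geq1$ wherever $h_{f_c}$ is finite.

It remains to see that $h_{f_c}$ is finite at each $x\in E_n$. Let $z\neq x$ be close to $x$, with $\ell=\dist(z,E_n)\geq|z-x|^{\kappa_n}$. Choose $\la$ such that $\ell^3\leq a_\la<2\ell^3$ and $|x_\la-z|\leq\sqrt d\,a_\la$. Since $\ell\leq|z-x|$ is small, we have $c^n_\la=a_\la^n$ and $r_\la(x)\leq2|z-x|$. Thus $h_{f_c}(x)\leq3n\kappa_n$.

\smallskip

(b) By {\bf(B1)}, the sets $\{h_f<q\}$ are $G_{\delta\sigma}$. Hence the condition is necessary, by {\bf(B2)}. Conversely, let $(G_n)_{n\geq1}$ be a sequence of $G_\delta$ sets such that each $\{\beta>c\}$, $c\geq0$, is the union of some of them (it suffices to ensure this for rational $c$). We define
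$$h=2-\sum_{n\geq1}4^{-n}\mathbf 1_{G_n}.$$
For a finite set $I$ of indices, $Y_I=\RR^d\setminus\bigcup_{i\in I}G_i$ is an $F_\sigma$ set. The set $\{h>c\}$ is the union of those $Y_I$ for which $2-\sum_{i\notin I}4^{-i}>c$, so {\bf(B1)} holds. Next, let $x\in G_n$, let $I=\{i<n;\ x\notin G_i\}$ and let
$$q=2-\sum_{i<n,\ i\notin I}4^{-i}-\frac{4^{-n}}2.$$
Since $\sum_{i>n}4^{-i}=4^{-n}/3$, we have $x\in Y_I\cap\{h<q\}\subset G_n$. Only countably many sets arise in this way, so {\bf(B2)} holds.

Let $X$ be a thin $F_\sigma$ set outside which $\beta$ vanishes. Proposition \ref{PROPMAIN} gives a tame family $c'$ with $e_{c'}=(h,1+\beta)$ on $X$. Let $\sigma=1/(1+\sup\beta)\geq0$, and let $g=+\infty$ on $X$ and $g=\sigma$ elsewhere. We set $c=\max(T_\sigma c',T_\sigma b(g))$. By Lemma \ref{LEMOP}, $e_c=(h,1+\beta)$ on $X$ and $e_c=(\sigma,1)$ outside $X$. Thus $\OO_{f_c}=\beta$ everywhere. If $\beta$ is bounded, then $\sigma>0$ and $f_c$ is uniformly H\"older.
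\end{proof}

\section{Prescribed spectra}

This section contains the proof of Theorem \ref{THMSPECTRUM}. We write $\sigma=\sigma(D)$.

\subsection{Obstructions}
Let $D=D_f$. By Lemma \ref{LEMBOREL}, $(h_f,\OO_f)$ is a Borel map from the Borel set $\{h_f<+\infty\}$ into $\Pi$. Its range $\{D\geq0\}$ is therefore analytic. Let $E(p)$ be the preimage of $p\in\Pi$, and let $t>0$. By Frostman's lemma (\cite[Theorem 8.8]{Mat95}), $D(p)\geq t$ if and only if, for every rational $s\in(0,t)$, there are an integer $N$ and a probability measure $\mu$ on $\RR^d$ such that
$$\mu(E(p))=1\quad\textrm{and}\quad\mu(B(x,r))\leq Nr^s\textrm{ for all }x\in\RR^d,\ r>0.$$
The second condition is closed for the weak topology, and the first one is a Borel condition on $(p,\mu)$ by \cite[Theorem 17.25]{Kec95}. Hence $\{D\geq t\}$ is a countable intersection of projections of Borel sets, so it is analytic. Since the exponents are local, this argument also applies to locally bounded functions.

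If $f$ is uniformly H\"older, then $|c_\la|\leq Ca_\la^\veps$ for some $\veps>0$. Every limit value then satisfies $H\geq\veps\delta$, and Lemma \ref{LEMWAVE} gives $\sigma\geq\veps$.

Assume now that $f$ is continuous and homogeneous. For $n\geq1$, let $W_n$ be the union of the balls $B(x_\la,a_\la)$ such that $a_\la<1/n$ and $|c_\la|\geq a_\la^{\sigma+1/n}$. This open set is dense. Otherwise, we would have $|c_\la|\leq Ca_\la^{\sigma+1/n}$ for all $x_\la$ in some open ball $V$. By Lemma \ref{LEMWAVE}, every $x\in V$ with $h_f(x)<+\infty$ would satisfy $h_f(x)/(1+\OO_f(x))\geq\sigma+1/n$. This is impossible, since the spectrum of $f$ in $V$ is $D$.

By Baire's theorem, there is a point $x\in\bigcap_nW_n$. The set $\Gamma(x)$ contains a couple $(H,1)$ with $H\leq\sigma$, so $h_f(x)\leq\sigma$. If $\sigma>0$, the inequality $h_f(x)/(1+\OO_f(x))\geq\sigma$ forces $h_f(x)=\sigma$ and $\OO_f(x)=0$. If $\sigma=0$, then $h_f(x)=H^*(x)=0$ and $\delta^*(x)=1$, so again $\OO_f(x)=0$. In both cases, $D(\sigma,0)\geq0$.

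\subsection{Existence}
As in \cite{Jaf92,BS14}, we superpose countably many functions living on small sets. Suppose that the sets $\{D\geq t\}$ are analytic. Let $\mathcal T$ be the set of rational numbers $t\in[0,d)$ for which $\{D\geq t\}$ is nonempty. It contains $0$.

We choose by induction numbers $t_n\in\mathcal T$, open balls $B_n$ and compact sets $K_n\subset B_n$. The ball $B_n$ has diameter at most $2^{-n}$ and is disjoint from $K_1,\dots,K_{n-1}$. The set $K_n$, together with a map $(h_n,\beta_n)$ on it, is given by Lemma \ref{LEMCANTOR} for $t_n$, $\{D\geq t_n\}$ and $B_n$. We add the following requirements.
\begin{itemize}
\item In case (a), the sequence $(t_n)$ runs over $\mathcal T$ and the balls $B_n$ are pairwise disjoint.
\item In case (b), we enumerate as $(t_n,V_n)$ all the couples formed by an element of $\mathcal T$ and a ball with rational centre and radius, and we take $B_n\subset V_n$. This is possible because the sets $K_i$ are nowhere dense.
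\end{itemize}
Let $X=\bigcup_nK_n$ and $G=\limsup_nB_n$. Then $G$ is a $G_\delta$ set, disjoint from $X$, with $\dimh G\leq0$. It is empty in case (a).

Proposition \ref{PROPMAIN} and Lemma \ref{LEMOP} (c) give tame families $c^n$, vanishing for $j<n$, such that
$$e_{c^n}=(h_n,1+\beta_n)\textrm{ on }K_n,\qquad e_{c^n}=\infty\textrm{ outside }K_n,\qquad c^n_\la\leq r_\la(y)^n\textrm{ for }y\notin B_n.$$
Let $c'=\max_nc^n$. A point $y\notin G$ belongs to finitely many balls $B_n$. Hence any limit value for $c'$ at $y$ with a finite first coordinate is a limit value for a single $c^n$. It follows that $e_{c'}=(h_n,1+\beta_n)$ on $K_n$, and that $e_{c'}=\infty$ outside $X\cup G$.

To control the exponents on $G$, let $g=\sigma$ on $G$ and $g=+\infty$ elsewhere. This function satisfies {\bf(B1)}, and we set
$$c=\max\big(T_\sigma c',T_\sigma b(g)\big),\qquad f=f_c.$$
The function $f$ is bounded and continuous, and it is uniformly H\"older if $\sigma>0$. Since $h_n/(1+\beta_n)\geq\sigma$, Lemma \ref{LEMOP} and (\ref{EQE}) give
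$$(h_f,\OO_f)=(h_n,\beta_n)\textrm{ on }K_n,\qquad(h_f,\OO_f)=(\sigma,0)\textrm{ on }G,\qquad h_f=+\infty\textrm{ elsewhere.}$$

Let $p\in\Pi$. The level set $E(p)$ meets $K_n$ in a set of dimension $t_n$ if $t_n\leq D(p)$, and it does not meet $K_n$ otherwise. Therefore
$$\dimh\big(E(p)\cap X\big)=\sup\{t\in\mathcal T;\ t\leq D(p)\}=D(p),$$
the supremum of the empty set being here $-\infty$. In case (b), the same computation is valid inside any nonempty open set. Moreover, $G$ does not modify the spectrum in that case, since $\dimh G\leq0\leq D(\sigma,0)$. Thus $D_f=D$, and $f$ is homogeneous in case (b).

\smallskip

It remains to prove the last assertion of the theorem. Let $S_0=\{H;\ D(H,0)\geq0\}$, which is contained in $[\sigma,+\infty)$. We need a map $g_0:\RR^d\to S_0$ satisfying {\bf(B1)} and such that $\dimh\{g_0=H\}\leq D(H,0)$ for all $H$. If $D(H,0)=d$ for some $H$, a constant map is suitable. If $S_0$ is uncountable then, being analytic, it contains the image of a continuous injection $\iota$ defined on $\{0,1\}^\NN$ (\cite[Theorem 29.1]{Kec95}). Given a countable basis $(U_k)$ of $\RR^d$, we take $g_0(x)=\iota\big((\mathbf 1_{U_k}(x))_k\big)$. This map is injective, and preimages of open sets are $F_\sigma$.

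We now repeat the above construction with $g=\sigma$ on $G$, $g=+\infty$ on $X$ and $g=g_0$ elsewhere. Condition {\bf(B1)} still holds, because $\{g>q\}=X\cup(\{g_0>q\}\setminus G)$ for $q\geq\sigma$. The exponents are unchanged on $X\cup G$, and they are equal to $(g_0,0)$ at all other points. Hence $h_f$ is finite everywhere, and the spectrum is still $D$ (in every nonempty open set in case (b)). This completes the proof of Theorem \ref{THMSPECTRUM}.

\end{document}
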